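# A nonlinearly stable and ghost-free emergent universe in mimetic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The emergent scenario needs a stable Einstein static universe. In mimetic gravity such a state has been found at the level of linear scalar perturbations, for a fluid with $w>3/7$. We show that its gravitons are ghosts, and we remove both defects by adding terms quadratic in the curvature of the mimetic slices. For every $0<w\le1$ and an open set of couplings, an Einstein static universe is then the unique global minimum of an exactly conserved energy, with no symmetry assumed. During the static era the volume of any smooth solution stays bounded away from zero, and a solution that starts near the static state stays near it for as long as it is smooth. We also show analytically that the universe can leave this state, inflate for as long as desired, and end in general relativity with mimetic dark matter. This history is geodesically complete, and its inhomogeneous linear perturbations have no ghost or gradient instability at any time.

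## I. Introduction

Inflation [1] explains many features of the observed universe, but an inflating spacetime is in general incomplete to the past [2]. In the emergent scenario [3], inflation is instead preceded by an infinitely long Einstein static (ES) phase. The ES universe of general relativity is unstable [4], so stable versions have been sought in many modified theories [5]. The usual criterion is that the linear modes oscillate. This does not exclude modes of negative energy, and it says nothing about nonlinear effects acting over an infinite time. Moreover, a classically stable universe may collapse by tunneling [6], and the exit may require fine-tuned initial data [7]. Recent studies of tunneling in such models work in minisuperspace [8].

Mimetic gravity [9] contains a scalar field with a unit timelike gradient, which behaves as dark matter. A potential and a $(\Box\phi)^2$ term make it a model of the early universe [10]. The latter term brings ghost or gradient instabilities [11], which couplings to the curvature can remove [12]. Huang, Xu, Huang, Tu and Zhang [13] studied the emergent scenario in a mimetic model with a nonminimal kinetic coupling $\xi$. They found ES solutions that are stable against linear scalar perturbations when $\xi<-1$ and $w>3/7$, which excludes radiation. They obtained the exit to inflation numerically, for the background only.

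Mimetic theories with higher derivatives are closely related to projectable Hořava gravity [14,15], where the results nearest to ours are found. Misonoh et al. [16] derived the quadratic action on closed vacuum backgrounds. Mukohyama et al. [17] recently found static vacuum spheres that can be linearly stable, including for kinetic coupling $\lambda_H<1/3$. Bakas et al. [18] used the fact that, with detailed balance and $\lambda_H<1/3$, the vacuum potential is a positive square which vanishes on a round sphere. We borrow this idea of a square. We also use the known regularity of the limit $\lambda_H\to\infty$ and its auxiliary-field description [19].

In this paper we prove a nonlinear energy bound for an ES universe filled with an ordinary fluid, without detailed balance. We then join this state to inflation and to general relativity, with bounds on the perturbations that are uniform in the wave number. To our knowledge, neither result has been obtained before for an emergent universe.

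Section II gives the model and its ES solutions. Section III finds the exact region of linear stability and shows why the action of Ref. [13] must be extended. Section IV treats nonlinear perturbations, and Section V the exit. We conclude in Section VI. The signature is $(-,+,+,+)$, and $8\pi G=c=\hbar=1$.

## II. Field equations and Einstein static solutions

We consider the action

$$
S=\int d^4x\sqrt{-g}\Big[\frac R2+\lambda(g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi+1)-V+\frac13(\Box\phi)^2-\chi\Box\phi-\frac32\kappa\chi^2-\alpha\,\mathcal S_{\mu\nu}\mathcal S^{\mu\nu}-\beta\,\mathcal R^2\Big]+S_m. \tag{1}
$$

Here $\lambda$ is a Lagrange multiplier and $\chi$ is an auxiliary field. The couplings $V$, $\kappa$, $\alpha\ge0$ and $\beta\ge0$ are smooth functions of $\phi$, constant at early times. With $h_{\mu\nu}=g_{\mu\nu}+\partial_\mu\phi\partial_\nu\phi$ and $K_{\mu\nu}=-\nabla_\mu\nabla_\nu\phi$, the Ricci tensor of the slices of constant $\phi$ is

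$$
\mathcal R_{\mu\nu}=h_\mu^{\ \mu'}h_\nu^{\ \nu'}h^{\rho\sigma}R_{\mu'\rho\nu'\sigma}-KK_{\mu\nu}+K_{\mu\rho}K^\rho_{\ \nu}. \tag{2}
$$

Its trace is $\mathcal R$ and its traceless part is $\mathcal S_{\mu\nu}$. The slices have the topology of $S^3$.

For $\kappa\ne0$, eliminating $\chi$ leaves the usual term $\frac12\gamma(\Box\phi)^2$, with

$$
\gamma=\frac{1+2\kappa}{3\kappa}=1-\lambda_H. \tag{3}
$$

The form (1) is also regular at $\kappa=0$. The original mimetic theory is $\kappa=-1/2$, $\alpha=\beta=0$.

The matter is a perfect fluid with $p=w\rho$, $\rho>0$ and $0<w\le1$. Its conserved particle number has proper density $q$, so that $\rho\propto q^{1+w}$. The chemical potential is $m=d\rho/dq=(\rho+p)/q$. For radiation, $q$ may be taken to be the entropy density.

### A. Field equations

We choose $t=\phi$. The mimetic constraint then sets the lapse to one:

$$
ds^2=-dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt).
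$$

The lapse equation only determines $\lambda$, and the $\phi$ equation follows from the others by general covariance. The remaining equations are those of

$$
S=\int dt\,d^3x\sqrt h\Big[\frac12\sigma^2+\chi K-\frac32\kappa\chi^2-\mathcal U\Big]+S_m,\qquad
\mathcal U=V-\frac{\mathcal R}2+\alpha\mathcal S^2+\beta\mathcal R^2. \tag{4}
$$

Here $\sigma_{ij}$ is the traceless part of $K_{ij}$, $\sigma^2=\sigma_{ij}\sigma^{ij}$ and $\mathcal S^2=\mathcal S_{ij}\mathcal S^{ij}$.

A closed Friedmann–Lemaître–Robertson–Walker (FLRW) universe has $h_{ij}=a^2\Omega_{ij}$, where $\Omega_{ij}$ is the metric of the unit sphere. Varying $\chi$ and $a$ gives

$$
H=\kappa\chi,\qquad \dot\chi=-\frac32\kappa\chi^2-V+W,\qquad W\equiv\frac1{a^2}+\frac{12\beta}{a^4}+p, \tag{5}
$$

with $H=\dot a/a$ and $p\propto a^{-3(1+w)}$.

### B. Einstein static solutions

Let $V=V_0$, $\alpha$ and $\beta$ be constant. Then

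$$
\chi=0,\qquad V_0=\frac1{a^2}+\frac{12\beta}{a^4}+p \tag{6}
$$

defines a one-parameter family of ES solutions. They solve Eq. (5) for any function $\kappa(t)$.

Our main results concern the open region

$$
\kappa>0,\qquad\alpha>0,\qquad\beta>0,\qquad16\beta V_0>1. \tag{7}
$$

There the family contains the solution

$$
a_0^2=24\beta,\qquad p_0=V_0-\frac1{16\beta}>0, \tag{8}
$$

which we call the ground state. From now on, fluid quantities with subscript $0$ refer to it.

## III. Linear perturbations

We derive the quadratic action on an arbitrary solution of Eq. (5), with time-dependent couplings, since it is needed again in Section V. The scalar harmonics satisfy $\nabla^2Y=-k^2Y$ and $\int Y^2d\Omega=1$, where $k^2=n(n+2)$ and $\nabla$ is the derivative on the unit sphere. We define

$$
\ell=k^2-3,\qquad s=a^2(\rho+p).
$$

For scalar perturbations, spatial coordinates can be chosen so that $h_{ij}=v^{2/3}\Omega_{ij}$. Then $vK=\dot v-\nabla_i(vN^i)$. The flow is potential, $mu_i=\partial_i\vartheta$. If $J$ is the particle number per unit volume of $\Omega_{ij}$, the first-order form of the fluid Lagrangian [20] is

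$$
\mathcal L_m=\vartheta\big[\dot J-\nabla_i(JN^i)\big]-v\,\rho(J/v)-\frac J{2m}h^{ij}\partial_i\vartheta\partial_j\vartheta+O\big((\partial_i\vartheta)^4\big). \tag{9}
$$

With a bar denoting the background, we write

$$
v=a^3(1+xY),\qquad J=\bar J\,[1+(x+\delta)Y],\qquad N^i=B\nabla^iY,
$$

$$
\chi=\bar\chi+\frac{P-Q}{a^3}Y,\qquad\vartheta=\bar\vartheta+\frac Q{\bar J}Y.
$$

Thus $x/3$ is the curvature perturbation and $\delta$ is the contrast in number density.

Put $e^{3\zeta}=1+xY$. Then $\int v\mathcal R\,d\Omega=a\int e^\zeta(6+2|\nabla\zeta|^2)d\Omega$, and to first order $\mathcal S_{ij}$ is minus the traceless Hessian of $\zeta$. The square of the traceless Hessian of $Y$ integrates to $\frac23k^2\ell$. To the required order,

$$
\begin{aligned}
\Big[\int v\mathcal R\,d\Omega\Big]^{(2)}&=\frac29a\ell x^2,&\delta\mathcal R&=\frac{4\ell}{3a^2}xY,\\
\int\mathcal S^2d\Omega&=\frac{2k^2\ell}{27a^4}x^2,&\int\sigma^2d\Omega&=\frac23k^2\ell B^2.
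\end{aligned} \tag{10}
$$

In $\chi\dot v-\frac32\kappa v\chi^2$, the terms proportional to $x(P-Q)$ cancel because $H=\kappa\bar\chi$. The second-order part of $v\rho(J/v)$ is $\frac12wsa\delta^2Y^2$. Collecting terms gives

$$
L_2=P\dot x+Q\dot\delta-\frac{3\kappa}{2a^3}(P-Q)^2-\frac{k^2Q^2}{2sa^3}+k^2BP+\frac{a^3}3k^2\ell B^2-U, \tag{11}
$$

where

$$
U=\frac\ell{9a}(M_k-a^2)x^2+\frac12wsa\,\delta^2,\qquad M_k=8\beta(2k^2-3)+\frac23\alpha k^2. \tag{12}
$$

For $n\ge2$, the shift equation gives $B=-3P/(2a^3\ell)$. The Hamiltonian is then

$$
\mathcal H_S=T+U,\qquad a^3T=\frac{3k^2}{4\ell}P^2+\frac{3\kappa}2(P-Q)^2+\frac{k^2}{2s}Q^2. \tag{13}
$$

We now apply these expressions to an ES solution (6) with constant couplings.

### A. Homogeneous perturbations

For $n=0$ the shift drops out and $x+\delta$ is conserved. A nonzero value of $x+\delta$ changes the particle number, and so moves the equilibrium along the family (6). Equation (11) gives the frequency

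$$
\omega^2=\frac\kappa{a^2}\Big(2+\frac{48\beta}{a^2}+3ws\Big). \tag{14}
$$

The mode oscillates if and only if $\kappa>0$, and its energy is then positive.

### B. Inhomogeneous perturbations

Let $\kappa>0$. There are four kinds of modes.

(i) For the scalar mode $n=1$ we have $\ell=0$. The shift imposes $P=0$, and $x$ is pure gauge. The motion of the fluid relative to the mimetic field remains physical, with

$$
\mathcal H_S=\frac3{2a^3}\Big(\kappa+\frac1s\Big)Q^2+\frac12wsa\,\delta^2. \tag{15}
$$

This is positive definite.

(ii) For scalar modes with $n\ge2$, $T$ is positive definite. The two values of $\omega^2$ therefore have the signs of the two coefficients of $U$. Since $M_k$ is nondecreasing in $k$, all of them are positive if and only if $M_k>a^2$ at $k^2=8$.

(iii) For tensor modes we take $h_{ij}=a^2(e^{\psi Y^T})_{ij}$. The normalized transverse traceless harmonics obey $\nabla^2Y^T_{ij}=-(k^2-2)Y^T_{ij}$, with $n\ge2$. The volume element is unchanged, and to first order $\mathcal S_{ij}=\frac12k^2\psi Y^T_{ij}$ and $\delta\mathcal R=0$. The second-order part of $\int\sqrt h\,\mathcal R$ is $-\frac14ak^2\psi^2$. With $\Pi=a^3\dot\psi/4$, we obtain on any FLRW background

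$$
\mathcal H_T=\frac{2\Pi^2}{a^3}+\frac a8k^2c_k\psi^2,\qquad c_k=1-\frac{24\beta-2\alpha k^2}{a^2}. \tag{16}
$$

The strongest condition again comes from $k^2=8$.

(iv) Vector modes do not perturb $K$, $\mathcal R$ or $\mathcal S_{ij}$ at first order, and they obey the same equations as in general relativity. The transverse part of $mu_i$ is conserved and determines the shear. On an ES background these modes are constant. Their energy density $\frac12\sigma^2+\frac12(\rho+p)u_iu^i$ is positive.

Combining these cases with Eq. (14), all scalar and tensor modes have $\omega^2>0$ **if and only if**

$$
\kappa>0,\qquad24\beta-16\alpha<a^2<104\beta+\frac{16}3\alpha. \tag{17}
$$

Every mode then has positive energy. These conditions do not involve $w$, and the ground state satisfies them throughout the region (7).

### C. The model with a nonminimal kinetic coupling

The action of Ref. [13] contains $\frac12(1-\xi g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi)R+\frac12\gamma(\Box\phi)^2$ and no quadratic curvature terms. A shift of $\lambda$ replaces the coefficient of $R/2$ by the constant $F=1+\xi$. As in that work, we exclude the degenerate values $F=0$ and $3\gamma=2F$.

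(i) If $F<0$, the tensor Lagrangian is $\frac18Fa^3(\dot\psi^2-k^2\psi^2/a^2)$. The gravitons oscillate, but their energy is negative.

(ii) If $F>0$, dividing the action by $F$ gives Eq. (4) with $\alpha=\beta=0$, $\kappa=F/(3\gamma-2F)$, and rescaled $V$ and $\rho$. For $\kappa<0$ the homogeneous mode grows exponentially, by Eq. (14). For $\kappa>0$ one mode grows for every $n\ge2$, because $M_k=0$.

That model therefore has no ES solution which is both stable and free of ghosts. This is the closed static counterpart of the instabilities in Ref. [11]. The stable region of Ref. [13] has $\xi<-1$ and lies entirely in case (i).

As a check of Eq. (13), set $\alpha=\beta=0$ and use Eq. (3). The two values of $a^2\omega^2$ have sum and product

$$
wk^2+\frac{\gamma k^2-2-3ws}{2-3\gamma}\qquad\text{and}\qquad\frac{wk^2(\gamma k^2+s-2)}{2-3\gamma}. \tag{18}
$$

These agree with Eq. (30) of Ref. [13] at $\xi=0$, where $2\lambda_0a^2=s-2$. The curvature terms in Eqs. (12) and (16) agree with the vacuum expressions (3.27) and (3.25) of Ref. [16], with $g_3=2\alpha$ and $g_r=36\beta$.

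## IV. Nonlinear perturbations

In this section the couplings are constants in the region (7). We consider any smooth solution of the theory (4), without assuming symmetry, small amplitude or potential flow.

### A. Conserved energy

Choose $N^i=0$. The gravitational Lagrangian has no explicit time dependence, and its energy is

$$
E_g=\int d^3x\sqrt h\,\Big(\frac12\sigma^2+\frac32\kappa\chi^2+\mathcal U\Big).
$$

The fluid enters the $h_{ij}$ equation as the force $\frac12\sqrt h\,T^{ij}$, so $\dot E_g=\int\sqrt h\,T^{ij}K_{ij}$. The equation $\nabla_\mu T^{\mu0}=0$ gives the opposite rate of change for $\int\sqrt h\,T^{00}$. Hence

$$
E=E_g+\int d^3x\sqrt h\,\big[\rho+(\rho+p)u^2\big],\qquad\mathcal N=\int d^3x\sqrt h\,D \tag{19}
$$

are both conserved, where $u^2=h^{ij}u_iu_j$ and $D=q\sqrt{1+u^2}$.

In general relativity the Hamiltonian constraint would force $E=0$. Here $-E$ is the integration constant usually read as the mass of dark matter [9,21]. We can therefore apply the energy–Casimir method [22] to

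$$
\mathcal F=E-m_0\mathcal N.
$$

By Eq. (8), the gravitational potential is

$$
\mathcal U=\alpha\mathcal S^2+\beta\Big(\mathcal R-\frac6{a_0^2}\Big)^2+p_0. \tag{20}
$$

Since $w\le1$, concavity gives $(1+u^2)^{(1+w)/2}\le1+\frac12(1+w)u^2$. Multiplying by $\rho$, we find

$$
\rho+(\rho+p)u^2\ge\rho_0\Big(\frac D{q_0}\Big)^{1+w}+\frac12(\rho+p)u^2. \tag{21}
$$

We add Eqs. (20) and (21), and use $p_0=w\rho_0$ and $m_0q_0=(1+w)\rho_0$. The result is

$$
\mathcal F\ge\int d^3x\sqrt h\Big[\frac12\sigma^2+\frac32\kappa\chi^2+\alpha\mathcal S^2+\beta\Big(\mathcal R-\frac6{a_0^2}\Big)^2+\frac12(\rho+p)u^2+\rho_0\,b\Big(\frac D{q_0}\Big)\Big], \tag{22}
$$

where $b(z)=z^{1+w}-(1+w)z+w$. This function is strictly convex, with minimum $b(1)=0$.

Every term in Eq. (22) is nonnegative. If $\mathcal F=0$, then $\sigma_{ij}=0$, $K=3\kappa\chi=0$, the fluid is at rest with $q=q_0$, and $\mathcal R_{ij}=2h_{ij}/a_0^2$. An Einstein metric in three dimensions has constant curvature, so the slice is the round sphere of radius $a_0$. Conversely, $\mathcal F=0$ for the solution (8).

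Thus **$\mathcal F\ge0$ for all data, with equality only for the ES solution (8)**. In particular, this solution is the unique state of least energy with particle number $\mathcal N_0=2\pi^2a_0^3q_0$.

### B. Bounds on the evolution

Since $\mathcal F$ is conserved, its initial value bounds each term in Eq. (22) at all earlier and later times. This controls the shear, the expansion, and the velocity and density of the fluid in an integral sense. It has three further consequences.

(i) *The volume cannot collapse.* Let $\mathcal V=\int d^3x\sqrt h$ and $r=q_0\mathcal V/\mathcal N$. Jensen's inequality for the last term gives $\mathcal F\ge\rho_0\mathcal V\,b(1/r)$, that is,

$$
r^{-w}+wr\le1+w+\frac{q_0\mathcal F}{\rho_0\mathcal N}. \tag{23}
$$

The left side diverges as $r\to0$ and as $r\to\infty$. Its only minimum is $1+w$, at $r=1$. The volume of every solution therefore stays between two positive constants, and $r\to1$ as $\mathcal F/\mathcal N\to0$.

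(ii) *Every FLRW solution is past eternal.* Equations (22) and (23) confine $(a,\chi)$ to a compact set with $a>0$, on which Eq. (5) is regular.

(iii) *The metric stays uniformly close to the round one.* For every $\epsilon>0$ there is an $\epsilon'>0$ with the following property. If $\mathcal F<\epsilon'$ and $|\mathcal N-\mathcal N_0|<\epsilon'$ on one slice, then on every slice, after a diffeomorphism,

$$
(1-\epsilon)\,a_0^2\Omega_{ij}\le h_{ij}\le(1+\epsilon)\,a_0^2\Omega_{ij} \tag{24}
$$

as quadratic forms at every point.

To prove (iii) we use two published theorems. They hold for $L^p$ norms with $p$ larger than half the dimension, and we state them for closed three-manifolds and $p=2$.

* Aubry [23]: if the volume average of the squared negative part of the lowest eigenvalue of $\mathcal R_{ij}-2h_{ij}/a_0^2$ is small enough, then the diameter is at most $2\pi a_0$.
* Petersen and Wei [24]: suppose a sequence of metrics has volume bounded below and diameter bounded above, and its Riemann tensors approach the form of constant curvature $a_0^{-2}$ in $L^2$. Then a subsequence converges uniformly, after diffeomorphisms, to a metric of that constant curvature.

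Suppose (iii) fails. Then there is a sequence of slices with $\mathcal F\to0$ and $\mathcal N\to\mathcal N_0$, none of which satisfies Eq. (24). By (i), their volumes tend to $2\pi^2a_0^3$. By Eq. (22),

$$
\int d^3x\sqrt h\,\Big|\mathcal R_{ij}-\frac{2h_{ij}}{a_0^2}\Big|^2\le\frac{\mathcal F}{\min(\alpha,3\beta)}\to0. \tag{25}
$$

The first theorem bounds the diameters. In three dimensions the Ricci tensor determines the Riemann tensor, so the second theorem applies. Its limit on $S^3$ is the round metric of radius $a_0$, which is a contradiction.

The ground state is therefore nonlinearly stable in the sense of Lyapunov, for as long as the perturbed solution remains smooth.

### C. Quantum collapse

The inequalities (22) and (23) do not use the evolution equations. At given $E$ and $\mathcal N$ there is thus no classically allowed configuration of arbitrarily small volume, homogeneous or not. At the values of the ground state there is no other allowed configuration on $S^3$ at all.

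The quantum problem can be treated in minisuperspace, with $\phi$ as the clock, as is done for dust [25]. We eliminate $\chi$ and quantize $y=a^{3/2}$. This gives $i\partial_t\Psi=\hat H\Psi$, with

$$
\hat H=-\frac{3\kappa}{16\pi^2}\partial_y^2+2\pi^2\big(V_0y^2-3y^{2/3}+36\beta y^{-2/3}+Cy^{-2w}\big), \tag{26}
$$

where $C>0$ is fixed by $\mathcal N$. The potential is bounded below and diverges at both ends of $0<y<\infty$. With $\Psi(0)=0$ (the Friedrichs extension), $\hat H$ is self-adjoint and has a discrete spectrum. Its lowest state is normalizable and exactly stationary.

In Ref. [6] the wave function cannot in general vanish at both ends, because the Hamiltonian constraint fixes the eigenvalue. That obstruction is absent here.

## V. Leaving the Einstein static state

The ground state cannot decay while the couplings are constant, so the exit must come from their dependence on $\phi=t$. In addition to Eq. (7), we assume $s_0<2$. By Eq. (8) this means

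$$
1<16\beta V_0<1+\frac{4w}{3(1+w)}, \tag{27}
$$

which is a nonempty interval for every $w>0$. For radiation, one example is $\kappa=1$, $\alpha=\beta$ and $V_0=7/(96\beta)$, which gives $s_0=1$. Taking $\beta\gg1$ keeps the curvature far below the Planck scale.

Choose times $t_0<0<t_1<t_2<t_3$. The couplings are constant for $t\le t_0$, and then change in three stages.

(i) On $[t_0,0]$, $\kappa$ decreases to $-1/2$. It keeps this value afterwards.

(ii) On $[0,t_1]$, $V$ increases strictly from $V_0$ to $V_1$. It equals $V_1$ on $[t_1,t_2]$.

(iii) On $[t_2,t_3]$, $V$ decreases to $V_\infty>0$, while $\alpha$ and $\beta$ decrease to zero with a fixed ratio.

Any smooth monotonic profiles may be used. For $t\ge t_3$ the action is that of the original mimetic theory, with cosmological constant $V_\infty$.

### A. Background evolution

The solution (8) remains exact up to $t=0$. For $t\ge0$, Eq. (5) becomes

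$$
2\dot H+3H^2=V-W,\qquad\text{or}\qquad\ddot y=\frac34(V-W)\,y. \tag{28}
$$

On $[0,t_2]$, write $V-W=(V-V_0)+[W(a_0)-W(a)]$. Since $W$ decreases with $a$, the difference $z=y-y(0)$ obeys $\ddot z=f_1+f_2z$, with $f_1,f_2>0$ for $t>0$. Also $z(0)=\dot z(0)=0$. Iterating the integral form of this equation gives $z,\dot z>0$.

Hence $V-W$ is positive and increasing. Integrating $d\dot y^2=\frac34(V-W)\,dy^2$ then gives $3H^2<V-W$, so $\dot H>0$. The expansion accelerates throughout $(0,t_2]$.

Let $3H_*^2=V_1-V_0$. On $[t_1,t_2]$ we have $\ddot y\ge\frac94H_*^2y$, so $y\ge y(0)\cosh[\frac32H_*(t-t_1)]$. The number of e-folds satisfies

$$
N=\ln\frac{a(t_2)}{a_0}\ge H_*(t_2-t_1)-\frac23\ln2. \tag{29}
$$

For instance, $H_*(t_2-t_1)\ge61$ gives $N>60$.

To end inflation, fix $\tau=t_3-t_2$ and choose

$$
V_\infty<H_e^2,\qquad H_e\equiv\frac{H(t_1)}{1+\frac32H(t_1)\tau}.
$$

Then take $t_2$ large enough that $W(t_2)\le V_\infty/2$ and $\rho(t_2)\le V_\infty$. While the universe expands, $W$ does not increase, and so $\ddot y\ge\frac38V_\infty y$ for $t\ge t_2$. The expansion therefore never stops.

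Moreover $\dot H\ge-\frac32H^2$, which gives $H(t_3)\ge H_e$. At $t_3$,

$$
\frac{2\ddot a}a=V_\infty-W-H^2<0,\qquad\rho_{\rm dm}=3H^2+\frac3{a^2}-V_\infty-\rho>0.
$$

Inflation has ended, and the universe contains mimetic dark matter of positive density.

The solution exists for all real $t$ and has $a\ge a_0$. The affine parameter of a causal geodesic is $\int dt\,(e+j^2/a^2)^{-1/2}$, where $j$ is constant and $e$ is $0$ or $1$. It diverges in both directions, so the spacetime is causally geodesically complete.

No tuning of the FLRW data is needed. Solutions with nearby values of $(a,\chi,\mathcal N)$ at $t_0$ are past eternal, by Section IV B. They depend continuously on these values over the finite interval $[t_0,t_3]$. They therefore inflate, stop inflating, and reach $t_3$ with $H>0$ and $W<V_\infty$, after which they expand forever.

We also need the total conformal time after the exit. We use the bound on $y$ above for $[t_1,t_2]$, and $y\ge y(t_2)\cosh[\sqrt{3V_\infty/8}\,(t-t_2)]$ for later times. With $a(t_2)^{-2}\le V_\infty/2$, these give

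$$
\eta\equiv\int_0^\infty\frac{dt}a<\frac{t_1}{a_0}+\frac2{a_0H_*}+3. \tag{30}
$$

This bound is independent of $N$ and $V_\infty$.

### B. Perturbations during the exit

When $\kappa$ becomes negative, the homogeneous mode acquires the negative kinetic term that it has in general relativity. The inhomogeneous modes do not. Indeed, Eq. (13) can be rearranged as

$$
a^3T=\frac34(1+2\kappa)(P-Q)^2+\frac{(3P+\ell Q)^2}{4\ell}+\frac{k^2(2-s)}{4s}Q^2. \tag{31}
$$

Since $s\propto a^{-1-3w}$, we have $s\le s_0<2$ at all times. Thus $T$ is positive definite for all $n\ge2$ and all $\kappa\ge-1/2$, including $\kappa=0$. The Hamiltonian (15) is also positive, because $\kappa+1/s>0$. No inhomogeneous mode ever becomes a ghost.

It remains to bound the growth of the modes. Let $\mathcal H_S^{\rm in}$ and $\mathcal H_T^{\rm in}$ be their constant energies for $t\le t_0$.

(i) On $[t_0,0]$, $\mathcal H_S$ is positive definite and

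$$
\dot{\mathcal H}_S=\frac{3\dot\kappa}{2a_0^3}(P-Q)^2\le0,
$$

while $\mathcal H_T$ is constant. The change of sign of $\kappa$ does not increase the energy of any of these modes.

(ii) For $t\ge0$, the coefficient of $x^2$ in $U$ eventually becomes negative, as it is for ordinary dust. For $n\ge2$ we therefore define

$$
X=\frac19a\ell x^2,\qquad T_1=\frac{(3P+\ell Q)^2}{4\ell a^3},
$$

and use the positive definite quantity

$$
\mathcal E=\mathcal H_S+2X=T_1+\frac{k^2(2-s)}{4sa^3}Q^2+\Big(1+\frac{M_k}{a^2}\Big)X+\frac12wsa\,\delta^2. \tag{32}
$$

At $\kappa=-1/2$, Hamilton's equation is $\dot x=3(3P+\ell Q)/(2\ell a^3)$. Hence

$$
\frac{d\mathcal E}{dt}-\frac{\partial\mathcal E}{\partial t}=\frac49a\ell x\dot x\le\frac4a\sqrt{XT_1}\le\frac2a\,\mathcal E. \tag{33}
$$

Now consider $G=\mathcal E/[a(2-s)]$. Up to positive constants, its four coefficients are

$$
\frac1{a^4(2-s)},\qquad\frac1{sa^4}\propto a^{3(w-1)},\qquad\frac{1+M_k/a^2}{2-s},\qquad\frac s{2-s}.
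$$

None of them increases, because $a$ grows, $s$ and $M_k$ do not, and $w\le1$. Therefore $\dot G\le2G/a$.

At $t=0$ we have $M_k\ge104\beta=\frac{13}3a_0^2$, which gives $\mathcal E(0)\le\frac85\mathcal H_S(0)$. Integrating, we obtain for all $t\ge0$

$$
\frac{\ell x^2}9\le\frac{\mathcal E}a\le\frac{16\,e^{2\eta}}{5(2-s_0)}\,\frac{\mathcal H_S^{\rm in}}{a_0}. \tag{34}
$$

For $n=1$ only the second and fourth terms of Eq. (32) are present, and the same bound holds.

(iii) For tensor modes, $\beta/a^2$ decreases to zero. Thus $c_k$ moves monotonically from $\alpha k^2/(12\beta)\ge2\alpha/(3\beta)$ to $1$, and is always positive. If $c_k$ decreases, then $\mathcal H_T/a$ does not increase. Otherwise $\mathcal H_T/(ac_k)$ does not increase. In both cases

$$
\frac{\mathcal H_T}a\le\max\Big(1,\frac{3\beta}{2\alpha}\Big)\frac{\mathcal H_T^{\rm in}}{a_0}, \tag{35}
$$

where $\beta/\alpha$ is the fixed ratio.

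A gradient instability would give an amplification that grows without limit as $n\to\infty$. The constants in Eqs. (34) and (35) are independent of $n$, so there is none. The same equations show that the curvature perturbation and the tensor amplitude remain bounded for all time, uniformly in the duration of inflation.

## VI. Conclusion

We have constructed an emergent universe in mimetic gravity whose initial state is a global minimum of the energy. The model of Ref. [13] needs $w>3/7$ and has ghost gravitons in its stable region. With the action (1), the exact region of linear stability is Eq. (17). It admits every $0<w\le1$, including radiation, and all modes in it have positive energy.

In the region (7), the inequality (22) holds for arbitrary inhomogeneous data. It prevents the collapse of the volume and gives nonlinear stability. Under the further condition (27), the universe passes through inflation into general relativity with mimetic dark matter. This history is geodesically complete, and its perturbations obey Eqs. (34) and (35).

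These results have limits. The nonlinear bounds hold while the solution and the mimetic foliation are smooth, and we have not excluded shocks or caustics in inhomogeneous solutions. Inhomogeneities during the exit were treated at linear order, and the quantum theory only in minisuperspace. Exact dust is marginal, since the $\delta^2$ term in Eq. (12) then vanishes. As in Ref. [13], the dependence of the couplings on $\phi$ is postulated, and reheating and the primordial spectrum remain to be studied.
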